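# A short Baire category proof that XOR erases an ergodic measure of full support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellouin de Menibus, Salo and Törmä proved that the XOR automaton drives some ergodic measure of full support to the all-zero configuration. We give a one-page proof that needs no random construction and no correlation estimate. It shows that a generic measure attracted to zero is ergodic and has full support.

## 1. The theorem, previous work, and what is new

Let $X=\{0,1\}^{\mathbb Z}$, let $\sigma$ be the shift, and let $F(x)_i=x_i+x_{i+1}\bmod 2$. Write $M$ for the set of $\sigma$-invariant Borel probability measures on $X$, and $\delta_0$ for the point mass at the all-zero configuration. For a nonempty word $w$, let $[w]$ be the set of configurations in which $w$ occurs at position $0$. A measure $\mu\in M$ has full support if $\mu[w]>0$ for all $w$. Ergodicity always refers to $\sigma$.

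The main theorem of [1], which answers the question in its abstract, is the following.

> **Theorem** (Hellouin de Menibus, Salo and Törmä [1, Theorem 2]). There is an ergodic measure $\mu\in M$ of full support such that $F^t\mu\to\delta_0$ weak-* as $t\to\infty$.

**Previous work.** The only earlier proof I know is the one in [1]; I have not been able to search for later ones. It builds an odometer extension and samples a hierarchy of blocks, which are copied or resampled with tuned probabilities. It then proves invariance by induction on the hierarchy and convergence by estimates on block positions. Ergodicity, the hardest part, comes from a correlation estimate using mixed-radix expansions.

**What is new.** We apply Baire's theorem inside the set of measures attracted to $\delta_0$, using the uniform distance between trajectories. Invariance and convergence then hold by definition, so the hierarchy and all its estimates disappear. Ergodicity reduces to one observation: if $N$ trajectories stray from a given trajectory at disjoint sets of times, then their average never strays far.

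The proof gives no explicit formula for $\mu$, but it shows that the measures in the theorem are weak-* dense in $M$. Section 2 contains the whole proof. Section 3 is an optional supplement that obtains weak mixing, answering a question left open in [1].

**Credit.** Part (a) of the lemma below is standard and is also used in [1]. Density of periodic measures and category arguments for ergodicity go back to Parthasarathy [2]. Describing non-extreme points by compact sets of midpoints is standard in Choquet theory [3, Section 1]. The averaging is the classical "gliding hump" argument for weakly null sequences in $c_0$. The only substantial results we use without proof are the weak-* compactness of $M$ and Baire's theorem: in a complete metric space, a countable union of closed sets with empty interior has dense complement.

## 2. The proof

The weak-* topology on $M$ is given by the metric
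$$d(\mu,\nu)=\sup_w\frac{|\mu[w]-\nu[w]|}{|w|}.$$
This metric is bounded by $1$ and convex in each argument. The map $F$ acts on $M$ continuously and affinely.

An *orbit measure* is the uniform measure on a finite shift orbit. Let $P\subset M$ be the set of orbit measures whose period is a power of two.

**Lemma.** (a) If $\nu\in P$, then $F^t\nu=\delta_0$ for all large $t$. (b) $P$ is dense in $M$.

*Proof.* (a) Modulo $2$ we have $F^{2^k}=(I+\sigma)^{2^k}=I+\sigma^{2^k}$, which sends every $2^k$-periodic point to zero.

(b) Let $\mu\in M$ and let $L$ be a power of two. Since dyadic rationals are dense, there is a list of $2^m$ blocks of length $L$, for some $m$, whose empirical distribution is within $1/L$ of $(\mu[u])_{|u|=L}$ in $\ell^1$. Concatenate the list and repeat it periodically. This gives a point $y_L$ with orbit measure $\nu\in P$.

At each offset $0\le j\le L-|w|$, the proportion of blocks showing the word $w$ is within $1/L$ of $\mu(\sigma^{-j}[w])=\mu[w]$. At most $|w|-1$ of the $L$ offsets remain. Averaging over all offsets gives $|\nu[w]-\mu[w]|\le |w|/L$, so $d(\nu,\mu)\le 1/L$. ∎

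**Proof of the theorem.** Put
$$B=\{\mu\in M: F^t\mu\to\delta_0\},\qquad D(\mu,\nu)=\sup_{t\ge0}d(F^t\mu,F^t\nu).$$
The set $B$ is convex and contains $P$.

The metric space $(B,D)$ is complete. Indeed, since $D\ge d$, a $D$-Cauchy sequence $(\mu_k)$ has a weak-* limit $\mu\in M$. Then $F^t\mu_k\to F^t\mu$ for each $t$ by continuity, and uniformly in $t$ by the Cauchy property. A uniform limit of sequences tending to $\delta_0$ also tends to $\delta_0$, so $\mu\in B$.

For words $w$ and integers $n\ge1$, consider the sets
$$Z_w=\{\mu\in M:\mu[w]=0\},\qquad E_n=\Big\{\tfrac{\alpha+\beta}{2}:\ \alpha,\beta\in M,\ d(\alpha,\beta)\ge\tfrac1n\Big\}.$$
They are weak-* compact, so they meet $B$ in $D$-closed sets. Every measure without full support lies in some $Z_w$. Every non-ergodic $\mu$ lies in some $E_n$: take an invariant set $A$ with $\frac12\le\mu(A)<1$, and put $\alpha=\mu(\cdot\mid A)$ and $\beta=2\mu-\alpha$.

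By Baire's theorem, it therefore suffices to show that each of these sets has empty interior in $(B,D)$. Fix $\mu\in B$. We show how to leave each set by an arbitrarily small perturbation of $\mu$.

*Leaving $Z_w$.* By density, some $\nu\in P$ has $\nu[w]>0$. For $0<\varepsilon<1$, the measure $(1-\varepsilon)\mu+\varepsilon\nu$ lies in $B\setminus Z_w$, at $D$-distance at most $\varepsilon$ from $\mu$.

*Leaving $E_n$.* Let $N>2n$ be an integer. For $\nu\in P$, define its set of bad times
$$S(\nu)=\{t\ge0:\ d(F^t\nu,F^t\mu)\ge 1/N\}.$$
This set is finite, because both trajectories tend to $\delta_0$. By continuity, it misses any prescribed finite set of times once $\nu$ is close enough to $\mu$ in $d$. Since $P$ is dense, we can thus choose $\nu_1,\dots,\nu_N\in P$ successively so that
$$\{0\},\ S(\nu_1),\ \dots,\ S(\nu_N)\quad\text{are pairwise disjoint.}$$
Let $\bar\nu=\frac1N\sum_i\nu_i\in B$. Each time is bad for at most one index $i$, so
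$$D(\bar\nu,\mu)\le\sup_t\frac1N\sum_{i=1}^N d(F^t\nu_i,F^t\mu)\le\frac2N.$$

Suppose $\bar\nu=(\alpha+\beta)/2$ with $\alpha,\beta\in M$. Then $\alpha$ and $\beta$ are invariant measures carried by the finite orbits of $\nu_1,\dots,\nu_N$, so they are convex combinations of the $\nu_i$. Time $0$ is never bad, so every $\nu_i$ is within $1/N$ of $\mu$ in $d$. By convexity, so are $\alpha$ and $\beta$. Hence $d(\alpha,\beta)\le 2/N<1/n$, which shows that $\bar\nu\notin E_n$. As $N$ can be arbitrarily large, the proof is complete. ∎

The measures obtained are $D$-dense in $B$, and $B$ contains $P$. They are therefore weak-* dense in $M$.

## 3. Supplement: weak mixing

The first question in [1, Section 5] asks whether a weakly mixing measure can satisfy $F^t\mu\to\delta_0$. Recall that $\mu$ is weakly mixing if $\mu\otimes\mu$ is ergodic for $\sigma\times\sigma$. The same averages $\bar\nu$ give a positive answer.

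**Proposition.** The measure in the theorem can be chosen weakly mixing.

*Proof.* View $X\times X$ as the full shift on four symbols, and define $d$ on its invariant probability measures by the same formula. Let $E_n'$ be the set of $\mu\in M$ such that $\mu\otimes\mu$ is the midpoint of two such measures at distance at least $1/n$. This set is closed, being the preimage of a compact set under $\mu\mapsto\mu\otimes\mu$. A measure outside every $E'_n$ is weakly mixing. As before, it suffices to leave $E_n'$ by an arbitrarily small perturbation of a given $\mu\in B$.

Let $y_L$ be the points built from $\mu$ in the lemma. Let $x$ have period $q$, a power of two, and orbit measure $\pi$. For $L\ge q$, each residue class modulo $q$ contains $L/q$ of the block offsets. The count in the lemma therefore shows that the frequency of $w$ in $y_L$ along any such class is within $q|w|/L$ of $\mu[w]$. Whether a word occurs in $x$ at a given position depends only on that position's class. Hence the orbit measure $\gamma$ of any pair $(\sigma^a x,\sigma^b y_L)$ satisfies $d(\gamma,\pi\otimes\mu)\le q/L$, and so
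$$d(\gamma,\mu\otimes\mu)\le q/L+d(\pi,\mu).\tag{$*$}$$

Let $N>6n$. Call a finite orbit in $X\times X$ *good* if its orbit measure is within $1/N$ of $\mu\otimes\mu$. Choose $\nu_1,\dots,\nu_N$ as in Section 2, taking $\nu_j$ to be the orbit measure of $y_{L_j}$ with $L_j$ sufficiently large. Since $d(\nu_i,\mu)<1/N$, inequality $(*)$ lets us also require that $\nu_i\otimes\nu_j$ be carried by good orbits for all $i<j$. Exchanging coordinates gives the same for $i>j$.

As before, $\bar\nu\in B$ and $D(\bar\nu,\mu)\le2/N$. The finitely supported measure
$$\bar\nu\otimes\bar\nu=\frac1{N^2}\sum_{i,j}\nu_i\otimes\nu_j$$
gives mass at most $1/N$ to orbits that are not good. If it is the midpoint of invariant probability measures $\alpha$ and $\beta$, then each of these gives such orbits mass at most $2/N$. By convexity, each is within $3/N$ of $\mu\otimes\mu$. Thus $d(\alpha,\beta)\le6/N<1/n$, so $\bar\nu\notin E_n'$. Baire's theorem, applied to the sets $E'_n$ and $Z_w$, finishes the proof. ∎
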